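\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{{\mathbf P}}
\def\AF{{\mathbf A}}
\def\OG{{\mathbf O}}
\def\FF{{\mathbf F}}
\def\OO{\mathcal O}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\pc{\widetilde{\mathcal C}}
\def\tC{\widetilde C}
\def\Pic{\mathrm{Pic}}
\def\Sym{\mathrm{Sym}}
\def\End{\mathcal{E}nd}

\begin{document}
\title{The universal Prym variety over $\cR_6$ and $\cR_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Verra proved that the universal abelian variety over $\cA_5$ is unirational, by showing that the five-fold product of the universal Prym curve of genus $6$ is unirational. We prove that this product is rational, as is the odd torsor of the universal Prym variety of genus $6$. We also show that the universal Prym variety is still unirational in genus $7$.
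\end{abstract}
\maketitle

An \'etale double cover $f:\tC\to C$ of a complex curve of genus $g$ is given by a point $\eta\in \Pic^0(C)$ of order two, and has a Prym variety of dimension $g-1$. Over the moduli space $\cR_g$ of such covers, these varieties form the universal Prym variety $\cY_g$. It is the pull-back of the universal abelian variety $\cX_{g-1}\to\cA_{g-1}$. Since the Prym map $\cR_6\to \cA_5$ is dominant of degree $27$, see \cite{DS}, the variety $\cY_6$ dominates $\cX_5$. Birational statements about these stacks refer to their coarse spaces.

Farkas and Verra \cite{FV1} proved that $\cX_5$ is unirational. Using nodal conic bundles, they showed that the five-fold fibre product $\pc^5$ of the universal curve $\tC$ over $\cR_6$ is unirational. An Abel-Prym map then gives the same conclusion for $\cY_6$ and $\cX_5$. Their application to the slope of $\cA_6$ has been superseded by \cite{DSS} and \cite{W}, according to which this slope is $7$. It is also known that the fibre square of $\cX_5$ is not unirational \cite{PSS}.

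We strengthen the unirationality theorem of \cite{FV1} in two directions. The first is from unirationality to rationality.

\begin{theorem}\label{rat1}
The five-fold product $\pc^5$ of the universal Prym curve over $\cR_6$ is rational.
\end{theorem}

By \cite{M2}, the line bundles on $\tC$ with norm $\omega_C$ form two torsors $P^+$ and $P^-$ under the Prym variety, on which $h^0$ is even and odd respectively. Let $\cY_6^-\to\cR_6$ be the family of the torsors $P^-$.

\begin{theorem}\label{rat2}
The variety $\cY_6^-$ is rational. It is birational to the space of pairs of symmetric $5\times 5$ matrices, up to simultaneous orthogonal conjugation.
\end{theorem}

The map $L\mapsto L^{2}\otimes\omega_{\tC}^{-1}$ thus gives a unirational parametrization $\cY_6^-\to\cX_5$ which is fibrewise an isogeny. The second direction concerns the genus. To our knowledge, the unirationality of $\cY_g$ has not been established before for any $g>6$.

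\begin{theorem}\label{unir}
The universal Prym variety $\cY_7$ is unirational. In particular, the universal abelian sixfold is unirational over the $18$-dimensional Prym locus in $\cA_6$.
\end{theorem}

The idea behind the first two theorems is that a Prym curve of genus $6$ can be recovered from a single canonical divisor. Let $\cZ$ be the moduli space of data $(f:\tC\to C,x_1,\ldots,x_{10})$, where $C$ has genus $6$ and $f(x_1)+\cdots+f(x_{10})$ is a reduced canonical divisor. Evaluating the invariant and the anti-invariant differentials of $\tC$ at the points $x_i$ produces two maximal isotropic subspaces $U_+,U_-\subset\CC^{10}$, well defined up to the group $\mu_2^{10}$ of sign changes. Write $\OG$ for the variety of maximal isotropic subspaces, which consists of two copies of the spinor tenfold.

\begin{theorem}\label{spinor}
The map $\zeta:\cZ\to(\OG\times\OG)/\mu_2^{10}$ given by $(U_+,U_-)$ is birational.
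\end{theorem}

The use of residues to produce isotropic subspaces is Mumford's \cite{M1}. That ten general self-associated points of $\PP^4$ form a quadric section of an elliptic quintic is classical, see \cite{EP}, Section 9. What we add is that $U_-$ singles out the del Pezzo surface through this quintic, and then the Prym curve on it.

In genus $7$ we start from two further results of Farkas and Verra: a general Prym curve $C$ lies on a Nikulin surface $\Sigma$, and the moduli space of these surfaces is unirational \cite{FV2}, \cite{FV3}. The Prym varieties of the curves in $|C|=\PP^7$ form a $13$-fold. We show in Theorem \ref{dual} that a Fourier-Mukai transform turns it into a family of moduli spaces of rank two bundles on curves of genus $4$. Such bundles also appear in the work of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} on antisymplectic involutions. Hecke modifications, as in \cite{NR}, then provide a $9$-dimensional unirational subvariety through a general point, defined over the same field as the point. We alternate this construction with multiplication by integers in the Prym varieties until we fill up $\cY_7$. The idea of propagating rational multisections by multiplication comes from Bogomolov and Tschinkel \cite{BT}.

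The strongest improvement of \cite{FV1} would be the rationality of $\cX_5$ itself. We have not been able to decide whether $\cX_5$, or $\cY_6$, is rational or even stably rational. Our method in genus $6$ uses the effective divisor attached to a general point of $P^-$, and the map $\cY_6^-\to\cX_5$ has degree $27\cdot 2^{10}$.

Theorem \ref{spinor} is proved in Section 1, and Theorems \ref{rat1} and \ref{rat2} are deduced from it in Section 2. The remaining two sections are independent of these. Section 3 describes the Fourier-Mukai transform and Section 4 contains the proof of Theorem \ref{unir}.

\section{Prym curves of genus $6$ and pairs of isotropic spaces}

A general canonical curve of genus $6$ is a quadric section of the quintic del Pezzo surface $S\subset\PP^5$. We view $S$ as the blow-up of $\PP^2$ at four points, with line class $\ell$ and exceptional curves $E_1,\ldots,E_4$. Its five pencils of conics are
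$$F_i:=\ell-E_i\quad (1\leq i\leq 4),\qquad F_5:=2\ell-E_1-\cdots-E_4 .$$
They add up to $-2K_S$, and $\mathrm{Aut}(S)=\mathfrak S_5$ permutes them in all possible ways. We set $\cK:=\bigoplus_{i=1}^5\OO_S(-F_i)$.

\begin{proposition}\label{resolution}
A general $[C,\eta]\in\cR_6$ can be realized with $C\in|-2K_S|$ in such a way that the evaluation map fits in an exact sequence
\begin{equation}\label{res}
0\longrightarrow \cK\longrightarrow H^0(C,\omega_C\otimes\eta)\otimes\OO_S\longrightarrow\omega_C\otimes\eta\longrightarrow 0 .
\end{equation}
\end{proposition}

\begin{proof}
We first construct one example. Choose a symplectic form on each plane $H^0(S,F_i)^\vee$ and let $V$ be the orthogonal sum of these planes. Then $\cK$ is a Lagrangian subbundle of $V\otimes\OO_S$. Let $\Lambda\subset V$ be a general Lagrangian subspace. The Lagrangians meeting $\Lambda$ form a divisor, which is smooth outside the codimension $3$ locus where the intersection has dimension at least $2$. By Kleiman's transversality theorem, the map $\cK\to (V/\Lambda)\otimes\OO_S$ degenerates along a smooth curve $C\in|-2K_S|$, and its cokernel is a line bundle $N$ on $C$.

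Since $(\cK+\Lambda)^\perp=\cK\cap\Lambda$, the restriction of this map to $C$ has kernel $N^\vee$. Taking determinants gives $N^{2}=\OO_C(-2K_S)=\omega_C^{2}$. Moreover $H^0(\cK)=H^1(\cK)=0$, so $H^0(N)=V/\Lambda$ has dimension $5$. Hence $N=\omega_C\otimes\eta$ with $\eta$ of order exactly two, and (\ref{res}) holds for this pair.

For $i\neq j$, the class $F_i-F_j$ has $h^0=h^2=\chi=0$. Therefore $\mathrm{Ext}^1(\cK,\cK)=0$, and the kernel of the evaluation map remains isomorphic to $\cK$ on an open set of pairs $(C,\eta)$. The variety of all such pairs is finite and \'etale over an open subset of $|-2K_S|$, which dominates $\mathcal M_6$. So this open set dominates the irreducible variety $\cR_6$.
\end{proof}

We now define $\zeta$. Let $(f,x_1,\ldots,x_{10})\in\cZ$ and let $\iota$ be the covering involution. Put $p_i:=f(x_i)$ and choose a differential $\omega$ with divisor $Z:=p_1+\cdots+p_{10}$. The line $\omega_{\tC}|_{x_i}=\omega_C|_{p_i}$ carries the quadratic form $a\mapsto\mathrm{Res}_{p_i}(a^2/\omega)$. This identifies the sum of the ten lines with the standard quadratic space $\CC^{10}$, up to $\mu_2^{10}$. Let $U_+$ and $U_-$ be the images of the two summands under the evaluation map
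\begin{equation}\label{eval}
H^0(\tC,\omega_{\tC})=H^0(C,\omega_C)\oplus H^0(C,\omega_C\otimes\eta)\longrightarrow\CC^{10}.
\end{equation}
Then $U_+\cong H^0(\omega_C)/\CC\omega$ and $U_-\cong H^0(\omega_C\otimes\eta)$ have dimension $5$, and both are isotropic by the residue theorem. Rescaling $\omega$ does not affect them. Replacing $x_i$ by $\iota(x_i)$ preserves $U_+$ and changes the sign of the $i$-th coordinate on $U_-$.

The coordinate functions give ten points in $\PP(U_+^\vee)$ and ten points in $\PP(U_-^\vee)$. They are the images of $Z$ under the canonical and the Prym-canonical map. We call $(C,\eta,Z)$ \emph{good} if (\ref{res}) holds, the hyperplane section $D\subset S$ defined by $\omega$ is smooth, and both configurations are in linearly general position.

A general triple is good. For the canonical configuration this is the general position theorem. It implies that any five points of a general $Z$ lie in no other canonical divisor. The divisors of degree $5$ that impose dependent conditions on $|\omega_C\otimes\eta|$ form a family of dimension $4$. Hence a general member of $|\omega_C|=\PP^5$ contains none of them.

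\begin{proposition}\label{recover}
A good triple $(C,\eta,Z)$, with its numbering of $Z$, is determined by the projective equivalence classes of its two ordered configurations.
\end{proposition}

\begin{proof}
We first recover $D$ from $Z\subset\PP(U_+^\vee)$. The curve $D$ is an elliptic normal quintic. It is projectively normal, and its ideal is generated by the five Pfaffians of a skew $5\times5$ matrix of linear forms. We have $I_Z=I_D+(Q)$ for a quadric $Q\notin I_D$. As $I_D$ is prime, no linear syzygy among the quadrics of $I_Z$ involves $Q$. On the other hand, the syzygies given by the rows of the skew matrix involve the whole space $(I_D)_2$. Otherwise the matrix would have a constant vector in its kernel, and after a change of basis four of its Pfaffians would vanish. Thus $(I_D)_2$ is the smallest space of quadrics supporting all the linear syzygies of $I_Z$.

Next we restrict (\ref{res}) to $D$ and obtain the exact sequence
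$$0\longrightarrow\bigoplus_{i=1}^5\OO_D(-F_i)\longrightarrow U_-\otimes\OO_D\longrightarrow\bigoplus_{j=1}^{10}\OO_{p_j}\longrightarrow 0 .$$
Up to scalars, the components of the last map are the ten points of $\PP(U_-^\vee)$. So the second configuration determines the kernel. The line bundles $\OO_D(F_i)$ all have degree $2$ and are pairwise distinct; for instance, $F_1-F_2=E_2-E_1$ cuts out the difference of two distinct points. By the Krull-Schmidt theorem, and since there are no maps between different summands, the five subsheaves $\OO_D(-F_i)\subset U_-\otimes\OO_D$ are determined up to their order. The order is immaterial, in view of the action of $\mathrm{Aut}(S)$.

The line bundle $\OO_D(\ell)=\OO_D(1)\otimes\OO_D(-F_5)$ embeds $D$ as a plane cubic. The surface $S$ is the blow-up of this plane at the four points of $D$ with classes $\OO_D(\ell-F_i)$, where $i\leq 4$. This recovers the inclusion $D\subset S$. Finally, the restrictions $H^0(S,F_i)\to H^0(D,F_i)$ are isomorphisms, so each map $\OO_D(-F_i)\to U_-\otimes\OO_D$ extends uniquely to $S$. We have recovered the first map of (\ref{res}), and with it the cokernel $\omega_C\otimes\eta$.
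\end{proof}

\begin{proof}[Proof of Theorem \ref{spinor}]
The stack $\cZ$ is finite and \'etale over an open subset of a $\PP^5$-bundle over $\cR_6$. It has pure dimension $20$, and its good points are dense.

Suppose that two good points have the same image. By Proposition \ref{recover}, we may assume that they differ only by the choice of the lifts $x_i$, that is, by some $\epsilon\in\mu_2^{10}$. There is then $\tau\in\mu_2^{10}$ with $\tau U_+=U_+$ and $\tau U_-=\epsilon U_-$. A diagonal matrix preserving $U_\pm$ induces a projectivity that fixes ten points in general position, so it is a scalar. Thus $\tau=\pm1$ and $\epsilon=\pm1$. Since $\epsilon=-1$ is induced by the automorphism $\iota$, the two points of $\cZ$ coincide.

Hence $\zeta$ is generically injective. Its target has two components, both of dimension $20$, according to whether $U_+$ and $U_-$ lie in the same family or not. Both are dominated, since replacing $x_1$ by $\iota(x_1)$ changes the family of $U_-$.
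\end{proof}

\section{The rationality of $\pc^5$ and $\cY_6^-$}

We write $\sim$ for birational equivalence. We use the following standard consequence of Hilbert's Theorem 90, the \emph{no-name lemma}. If a finite group acts faithfully on an irreducible variety, then an equivariant vector bundle or affine bundle on it is, over a dense open set, a product with an affine space on which the group acts trivially.

Let $G$ be the Weyl group of type $D_5$, with its reflection representation $W=\CC^5$. The group of all signed permutation matrices in $O(5)$ is $G\times\{\pm1\}$. Since $-1\notin G$, the representations $\wedge^2W$ and $\Sym^2W$ are faithful. We denote by $\mathfrak d\subset\Sym^2W$ the space of diagonal matrices. A general symmetric matrix is diagonalized by an orthogonal matrix, which is unique up to $G\times\{\pm1\}$.

\begin{lemma}\label{five}
If $V$ is a faithful representation of $G$, then $V/G\times\AF^5$ is rational.
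\end{lemma}

\begin{proof}
The no-name lemma gives $V/G\times\AF^5\sim(V\oplus W)/G\sim W/G\times\AF^{\dim V}$, and $W/G$ is an affine space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat1}]
Five general points of $C$ lie in a unique canonical divisor. Hence $\pc^5$ is birational to the quotient of $\cZ$ by the group $\mu_2^5\rtimes\mathfrak S_5$ which permutes $x_6,\ldots,x_{10}$ and replaces them by their conjugates.

A general $U_\pm\subset\CC^5\oplus\CC^5$ has the form $\{(\sqrt{-1}\,g_\pm v,\,v):v\in\CC^5\}$, with $g_\pm\in O(5)$. By Theorem \ref{spinor}, the variety $\pc^5$ is birational to the space of pairs $(g_+,g_-)$ modulo three operations: simultaneous sign changes of the rows, independent sign changes of the columns, and simultaneous permutations of the columns. Let $\FF:=O(5)/\mu_2^5$ be the variety of ordered decompositions of $W$ into five orthogonal lines. Then
$$\pc^5\sim(\FF\times\FF\times\FF)/\bigl(O(5)\times\mathfrak S_5\bigr),$$
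where $\mathfrak S_5$ renumbers the last two decompositions simultaneously. Moving the second decomposition to the coordinate axes, we obtain $\pc^5\sim(\FF\times\FF')/G$. Here $G$ acts on $\FF$ by left multiplication, and on $\FF':=O(5)/\mu_2^5$ by conjugation.

The action on $\FF'$ is faithful, since the identity coset is a fixed point with tangent space $\wedge^2W$. Also, $\FF$ is an invariant open subset of the flag variety of $W$. The no-name lemma, applied to $W\times\FF'\to\FF'$, gives
$$\pc^5\sim \FF'/G\times\AF^{10}.$$

Now let $T$ be the variety of matrices $g\in GL(5)$ such that ${}^tg\,g$ is diagonal, with $G$ acting by conjugation. Sending $g$ to the lines spanned by its columns exhibits $T$ as an open subset of an equivariant vector bundle of rank $5$ on $\FF'$. Thus $\pc^5\sim T/G\times\AF^5$. We compute in two ways the quotient of the space of all $5\times5$ matrices $g$ by orthogonal conjugation. Diagonalizing ${}^tg\,g$ gives $T/G$, while diagonalizing $g+{}^tg$ gives $(\mathfrak d\oplus\wedge^2W)/G$. Therefore
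$$\pc^5\sim(\mathfrak d\oplus\wedge^2W)/G\times\AF^5,$$
which is rational by Lemma \ref{five}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat2}]
Computing the kernel of (\ref{eval}) and applying Riemann-Roch, we find
$$h^0(\tC,x_1+\cdots+x_{10})=1+\dim(U_+\cap U_-).$$
So $\OO_{\tC}(x_1+\cdots+x_{10})$ lies in $P^-$ exactly on the component $\cZ^-\subset\cZ$ where $U_+$ and $U_-$ are generically transversal. The effective divisors on $\tC$ with canonical norm form a finite cover of $\PP^5$, and every point of the fivefold $P^-$ is represented by one of them. A general point of $P^-$ is therefore represented by a unique divisor, whose norm is reduced. Thus $\cY_6^-\sim\cZ^-/\mathfrak S_{10}$.

Fix a component $\OG^+$ of $\OG$. Let $B$ be the group of signed permutation matrices in $SO(10)$, modulo $\pm1$. It acts faithfully on $\OG^+$. By Theorem \ref{spinor}, the variety $\cY_6^-$ is birational to the quotient by $B$ of the space of transversal pairs with $U_+\in\OG^+$. This space is an affine bundle of rank $10$ over $\OG^+$. By the no-name lemma, we may replace it by the product of $\OG^+$ with the space of diagonal $10\times10$ matrices. Hence $\cY_6^-$ is birational to the space of pairs $(U,\sigma)$ modulo $O(10)$, where $U\in\OG$ and $\sigma$ is a self-adjoint endomorphism of $\CC^{10}$.

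For general $\sigma$, the form $\langle\sigma u,u'\rangle$ on $U$ is non-degenerate. Choose an orthonormal basis for this form, an isotropic complement of $U$, and the dual basis of the complement. Then
$$\sigma=\begin{pmatrix}a&b\\ 1&{}^ta\end{pmatrix},\qquad b={}^tb .$$
The isotropic complements form a torsor under the skew matrices, and changing the complement adds the corresponding skew matrix to $a$. So exactly one complement makes $a$ symmetric. Only the choice of the orthonormal basis remains, hence
$$\cY_6^-\sim(\Sym^2W\oplus\Sym^2W)/O(5).$$
Diagonalizing $a$, we get $\cY_6^-\sim(\mathfrak d\oplus\Sym^2W)/G\sim(\Sym^2W)/G\times\AF^5$, and Lemma \ref{five} applies.
\end{proof}

\section{Prym varieties of genus $7$ and rank two bundles in genus $4$}

A \emph{Nikulin surface of genus $7$} is a K3 surface $\Sigma$ with eight disjoint smooth rational curves $N_i$, a class $e$ with $2e=N_1+\cdots+N_8$, and a nef class $C$ with $C^2=12$ and $C\cdot N_i=0$. These classes are required to span a primitive sublattice, see \cite{FV2}. We assume that they generate $\Pic(\Sigma)$.

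Contracting the ramification curves on the double cover defined by $e$ gives a K3 surface $X$, with a symplectic involution $\iota$ having eight fixed points. The class $C$ pulls back to an ample class $H$ with $H^2=24$. Each smooth curve $C$ in the system has an \'etale double cover $f:\tC\to C$ with $\tC\in|H|$. We denote by $Y$ the family of Prym varieties of these covers. It is an abelian scheme over an open subset of $|C|=\PP^7$, of total dimension $13$. We regard its points $L$ as sheaves on $X$.

By \cite{vGS}, Propositions 2.2 and 2.7, the lattice $\Pic(X)$ is the unique even overlattice of index two of $\ZZ H\oplus E_8(-2)$ in which both summands are primitive. Write $E_8=D_8\cup\bigl(D_8+\frac12\sum\varepsilon_i\bigr)$ in an orthonormal basis $\varepsilon_1,\ldots,\varepsilon_8$ of $\mathbb Q^8$, and put $h:=H/2$. Then
$$\Pic(X)=\{ah+u:\ a\in\ZZ,\ u\in E_8+a\varepsilon_1\},\qquad (ah+u)^2=6a^2-2|u|^2,$$
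and $\iota^*(ah+u)=ah-u$. The class $ah+u$ has degree $12a$ with respect to $H$. If $h+u\in\Pic(X)$, then $|u|^2\geq1$, with equality exactly for the sixteen classes $h\pm\varepsilon_i$.

\begin{lemma}\label{deg12}
For $h+u\in\Pic(X)$ one has $h^0(X,h+u)=\max(0,5-|u|^2)$. The line bundle $\OO_{\tC}(h+u)$ has norm $\omega_C$. If $|u|^2\leq5$, then $h^0(\tC,h+u)=5-|u|^2$.
\end{lemma}

\begin{proof}
We have $\chi(h+u)=5-|u|^2$ and $h^2(h+u)=0$. An effective divisor of the minimal degree $12$ is integral, so its class has $h^1=0$. This proves the first claim. It also shows that $H^1(X,h+u-H)=H^1(X,h-u)^\vee$ vanishes for $|u|^2\leq5$, which gives the last claim. The push-forward of $h+u$ to $\Sigma$ is $C$, which gives the norm.
\end{proof}

\subsection{The dual K3 surface}
We use the isotropic Mukai vector $w:=(2,H,6)$, that is, we consider sheaves of rank $2$ with $c_1=H$, $c_2=8$ and $\chi=8$. Let $M$ be the moduli space of such sheaves that are stable for a generic polarization close to $H$. They are all $\mu_H$-semistable. The $\mu_H$-stable sheaves form an open subset $M^\circ\subset M$. We recall the following facts from \cite{Muk}, \cite{Ca} and \cite{HL}, Section 6.1.

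The space $M$ is a projective K3 surface. There is a universal sheaf $\cV$ on $X\times M$, twisted by a Brauer class $\alpha$ on $M$, and
$$\Phi:D^b(X)\longrightarrow D^b(M,\alpha),\qquad \Phi(\cG):=Rp_{2*}(p_1^*\cG\otimes\cV),$$
is an equivalence. There is an isometry $\Pic(M)\cong w^\perp/\ZZ w$, where $w^\perp$ is taken in the algebraic Mukai lattice. When $\Phi(\cG)$ has rank zero, the class of $\det\Phi(\cG)$ corresponds, up to a fixed sign, to the Mukai vector of the derived dual of $\cG$.

A vector $(r,c,s)$ lies in $w^\perp$ if and only if $s=c\cdot h-3r$, and its square is then $(c-rh)^2$. Thus $(r,c,s)\mapsto c-rh$ identifies $\Pic(M)$ with $\Pic(X)+\ZZ h$. A sheaf $L\in Y$ has Mukai vector $(0,H,-12)$. Hence $\det\Phi(L)^{-1}$ has class $2\lambda$, where $\lambda\in\Pic(M)$ corresponds to $\pm h$. Note that $\lambda^2=6$, so $\lambda$ is primitive.

\begin{lemma}\label{moduli}
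Every sheaf $V\in M$ is locally free. If $V\notin M^\circ$, then $V$ is a non-split extension
\begin{equation}\label{ext}
0\longrightarrow \OO_X(h+\varepsilon)\longrightarrow V\longrightarrow\OO_X(h-\varepsilon)\longrightarrow0,\qquad \varepsilon\in\{\pm\varepsilon_1,\ldots,\pm\varepsilon_8\}.
\end{equation}
Both $M^\circ$ and $M\setminus M^\circ$ are non-empty. The class of a complete curve contained in $M^\circ$ is a multiple of $\lambda$.
\end{lemma}

\begin{proof}
If $V$ is $\mu_H$-stable, so is $V^{\vee\vee}$. The square of its Mukai vector equals $-4\,\mathrm{length}(V^{\vee\vee}/V)$ and is at least $-2$, so $V$ is locally free. Otherwise $V$ is an extension of $\mathcal I_{Z'}(h-u)$ by $\mathcal I_Z(h+u)$, for finite subschemes $Z$ and $Z'$. Then
$$8=c_2(V)=6+2|u|^2+\mathrm{length}(Z)+\mathrm{length}(Z'),$$
which gives (\ref{ext}). As $h^1(X,2\varepsilon)=2$, these extensions fill at most a curve in $M$.

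For $A:=\OO_X(h+\varepsilon_i)$ and $V\in M^\circ$, stability gives $\mathrm{Hom}(A,V)=\mathrm{Hom}(V,A)=0$, and $\chi(A,V)=0$. Hence the non-zero object $\Phi(A^{-1})$ vanishes on $M^\circ$, and $M^\circ\neq M$. Its determinant has class $\pm\varepsilon_i$ and is trivial on $M^\circ$. A complete curve in $M^\circ$ is therefore orthogonal to $\varepsilon_1,\ldots,\varepsilon_8$.
\end{proof}

\begin{definition}
Let $Y^\circ\subset Y$ be the open set of those $L$ for which $H^0(\tC,L(h\pm\varepsilon_i))=0$ for all $i$ and both signs, and $h^0(\tC,L\otimes V)\leq3$ for all $V\in M$.
\end{definition}

\begin{proposition}\label{nonempty}
The set $Y^\circ$ meets every fibre $P$ of $Y\to|C|$.
\end{proposition}

\begin{proof}
As $P$ is irreducible, we can treat the conditions separately. By Lemma \ref{deg12}, the bundle $\OO_{\tC}(h\pm\varepsilon_i)$ lies in $P^+$. A general point of $P^+$ has no sections \cite{M2}, which settles the first condition.

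For the second, put $\xi:=\varepsilon_1+\cdots+\varepsilon_4$ and $L:=\OO_{\tC}(\xi)$. By Lemma \ref{deg12}, both $\OO_{\tC}(h+\varepsilon_5+\xi)$ and $\OO_{\tC}(h+\varepsilon_5)$ lie in $P^+$, so $L\in P$. Let $V\in M$. We have $\chi(V(\pm\xi))=0$, $H^2(V(\pm\xi))=0$ and $V^\vee=V(-H)$. By Serre duality,
\begin{equation}\label{bound}
h^0(\tC,L\otimes V)\leq h^0(V(\xi))+h^1(V(\xi-H))=h^0(V(\xi))+h^0(V(-\xi)).
\end{equation}

The class $\det V(\xi)=2h+2\xi$ is not effective. Indeed, it has square $-8$ and degree $24$, so it would be a sum of two curves $h+u$ and $h+u'$ with $|u|,|u'|\leq2$. Since $|u+u'|=|2\xi|=4$, this forces $u=u'=\xi$. But $h+\xi\notin\Pic(X)$.

Suppose that $h^0(V(\xi))\geq2$. Any two sections have zero wedge product, so all sections lie in one invertible subsheaf. Its degree is at least $12$, which is the slope of $V(\xi)$. Thus $V$ is an extension (\ref{ext}). As the extension does not split, the subsheaf is $\OO_X(h+\varepsilon+\xi)$. Lemma \ref{deg12} now shows that $\varepsilon\in\{-\varepsilon_1,\ldots,-\varepsilon_4\}$ and $h^0(V(\xi))=2$. In the same way, $h^0(V(-\xi))\geq2$ forces $\varepsilon\in\{\varepsilon_1,\ldots,\varepsilon_4\}$ and $h^0(V(-\xi))=2$. The two cases exclude each other, so (\ref{bound}) is at most $3$.
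\end{proof}

For $L\in Y^\circ$, the complex $\Phi(L)$ is locally given by a square matrix, placed in degrees $0$ and $1$. Its corank at $V$ is $h^0(\tC,L\otimes V)$, which vanishes on $M\setminus M^\circ$ by (\ref{ext}). The determinant therefore defines a divisor
$$\Delta_L\in|2\lambda|,\qquad \Delta_L\subset M^\circ .$$
In particular, every complete curve in $M^\circ$ is a \emph{positive} multiple of $\lambda$.

\begin{lemma}\label{parity}
If $V\in M^\circ$, then $\iota^*V\cong V$, and $h^0(\tC,L\otimes V)$ is even for every $L\in Y$.
\end{lemma}

\begin{proof}
Pull-back by $\iota$ acts on $M^\circ$ and preserves Mukai's symplectic form. It extends to an automorphism of the K3 surface $M$. This automorphism fixes $\lambda$, since it maps $\Delta_L$ to a divisor contained in $M^\circ$. If it were a non-trivial involution, its anti-invariant lattice would be a primitive copy of $E_8(-2)$ in $\Pic(M)$, see \cite{vGS}, and would therefore equal $\lambda^\perp$. This is impossible, because $\varepsilon_1\in\lambda^\perp$ has square $-2$.

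Thus the simple bundle $V$ admits an $\iota$-linearization. Since $H$ comes from $\Sigma$, the involution acts on $\det V$ by the same sign at all eight fixed points. If this sign were $+1$, then $\iota$ would act trivially on the fibres of $\End(V)$ at these points. The holomorphic Lefschetz number of $\End(V)$ would then be $8\cdot 4/4=8$, whereas $\sum_i h^i(\End(V))=4$. So the sign is $-1$. This means that $V|_{\tC}=f^*E$, where $\det E=\omega_C\otimes\eta$.

For $L$ in the Prym variety we have $\det f_*L=\eta$. Hence $f_*L\otimes E$ carries a non-degenerate quadratic form with values in $\omega_C$. By \cite{M1}, the parity of $h^0(f_*L\otimes E)=h^0(L\otimes V)$ is constant on the Prym variety. For $L=\OO_{\tC}$ this number is
$$h^0(E)+h^0(E\otimes\eta)=h^0(E)+h^1(E)=2h^0(E).\qedhere$$
\end{proof}

\subsection{The transform of a point of the Prym variety}

\begin{proposition}\label{transform}
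For $L\in Y^\circ$, the object $\cF:=\Phi(L)[1]$ is a simple twisted vector bundle of rank $2$ on an integral curve $\Gamma\in|\lambda|$ contained in $M^\circ$. There is a twisted line bundle $\mathcal D$ on $M^\circ$, independent of $L$, such that $(\det\cF)^{2}\cong\mathcal D|_\Gamma$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the reduced curve underlying $\Delta_L$. By Lemma \ref{parity} and the definition of $Y^\circ$, the matrix representing $\Phi(L)$ has corank exactly $2$ along $\Gamma$. Near a point of $\Gamma$ we may therefore take it to be a $2\times2$ matrix, divisible by the equation of $\Gamma$. Thus $\Delta_L\geq2\Gamma$. Each component of $\Gamma$ is a positive multiple of $\lambda$. It follows that $\Gamma$ is irreducible of class $\lambda$ and that $\Delta_L=2\Gamma$. The matrix is then the equation of $\Gamma$ times an invertible matrix, so its cokernel $\cF$ is locally free of rank $2$ on $\Gamma$. It is simple because $\Phi$ is an equivalence.

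Write $\det\cV=\OO_X(H)\boxtimes\delta$. By Lemma \ref{parity}, there is a line bundle $\nu$ on $M^\circ$ such that $(\iota\times1)^*\cV\cong\cV\otimes\nu$ over $M^\circ$. So $\Phi(\iota^*L)[1]\cong\cF\otimes\nu$ on $M^\circ$. On the other hand, $\iota^*L$ is the inverse of $L$ on $\tC$, that is,
$$\iota^*L\cong R\mathcal Hom_X(L,\OO_X(-H))[1].$$
Since $\cV(-H)\cong\cV^\vee\otimes\delta$, Grothendieck duality gives
$$\Phi(\iota^*L)[1]\cong R\mathcal Hom_M(\cF,\delta)[1]\cong\cF^*\otimes\lambda\otimes\delta,$$
where $\cF^*$ is the dual bundle on $\Gamma$. Comparing determinants proves the last claim, with $\mathcal D:=(\lambda\otimes\delta\otimes\nu^{-1})^{2}$.
\end{proof}

The curves $\Gamma$ have arithmetic genus $4$, and $|\lambda|=\PP^4$. Let $\cN$ be the algebraic space of pairs $(\Gamma,\cF)$, where $\Gamma\in|\lambda|$ is an integral curve in $M^\circ$ and $\cF$ is a simple twisted bundle of rank $2$ on $\Gamma$ with $(\det\cF)^2\cong\mathcal D|_\Gamma$. We write $\End_0$ for trace-free endomorphisms.

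\begin{theorem}\label{dual}
The functor $\Phi[1]$ induces an open immersion $Y^\circ\to\cN$. The resulting map $\rho:Y^\circ\to|\lambda|=\PP^4$ is smooth, and $\ker d\rho_L=H^1(\Gamma,\End_0\cF)$.
\end{theorem}

\begin{proof}
Deformations of bundles with prescribed determinant on a family of curves are unobstructed, and squaring is \'etale on the relative Picard scheme. Hence $\cN\to|\lambda|$ is smooth, with relative tangent space $H^1(\End_0\cF)$. This space has dimension $9$, because $\cF$ is simple. So $\cN$ is smooth of dimension $13$.

The construction of Proposition \ref{transform} works in families and gives a morphism $Y^\circ\to\cN$. It is injective, since $\Phi$ is an equivalence. In characteristic zero, an injective morphism between smooth spaces of the same dimension is an open immersion.
\end{proof}

\section{Hecke modifications and a parametrization of $\cY_7$}

We now keep track of fields of definition. Fix a rational normal quintic $R\subset\PP^5$ and fourteen general points on it, and join them in pairs by secant lines $N_1,\ldots,N_7$. By \cite{FV3}, the quadrics containing $R\cup N_1\cup\cdots\cup N_7$ cut out a general Nikulin surface $\Sigma$ of genus $7$, with $C=R+N_1+\cdots+N_7$ and hyperplane class $C-e$. By \cite{FV2}, Theorem 0.2, the curves in $|C|$ on these surfaces dominate $\cR_7$.

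Let $k$ be the function field of $R^{15}$, a purely transcendental extension of $\CC$. The first fourteen points define a surface $\Sigma$ over $k$, of geometric Picard number $9$. The last one is a point $o\in\Sigma(k)$ lying on none of the lines $N_i$. We rescale the equation of the branch divisor so that $o$ lifts to a point $p\in X(k)$. Then $X$, $\iota$, $H$ and $Y$ are all defined over $k$.

In what follows $K$ is a finitely generated extension of $k$. Its algebraic closure $\overline K$ is abstractly isomorphic to $\CC$, so Section 3 applies over $\overline K$. By a \emph{pair over $K$} we mean a smooth curve $C$ of our linear system, defined over $K$, together with a line bundle $L$ on $\tC$ which is defined over $K$ and lies in the Prym variety.

\begin{proposition}\label{hecke}
Let $(C,L)$ be a pair over $K$ which lies in $Y^\circ$. Then there is a family of pairs over a smooth $K$-rational variety $T$, with fibre $(C,L)$ at a point $t_0\in T(K)$, such that the differential of $T\to Y_K$ at $t_0$ has image $\ker d\rho_L$.
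\end{proposition}

\begin{proof}
The stack of $\mu_H$-stable bundles with Mukai vector $w$ is defined over $K$. It is a $\mathbb G_m$-gerbe over $M^\circ$ and carries the universal bundle $\cV$. We regard twisted sheaves as sheaves of weight one on this gerbe. Then $\cF=R^1p_{2*}(L\otimes\cV)$ and its support $\Gamma$ are defined over $K$. So is the inverse operation $\cF\mapsto R^1p_{1*}(\cF\otimes\cV^\vee)$. By Theorem \ref{dual}, it is enough to deform $\cF$ on $\Gamma$ over a $K$-rational base, with constant determinant and with Kodaira-Spencer map onto $H^1(\End_0\cF)$. One then shrinks the base and applies the inverse operation.

The bundle $\End_0\cF$ is untwisted. Choose $m\geq2$ such that $\End_0\cF\otimes\omega_\Gamma^{m}$ is globally generated, and take three general sections $\phi_1,\phi_2,\phi_3$ over $K$. They vanish nowhere and span the generic fibre. By Bertini's theorem, the divisors $Z_i:=\mathrm{div}(\det\phi_i)$ are reduced, pairwise disjoint and contained in the smooth locus of $\Gamma$. Each has degree $12m$. Put $Z:=Z_1+Z_2+Z_3$.

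At a point $z\in Z_i$, the endomorphism $\phi_i(z)$ is nilpotent and non-zero. Let $\cF'\subset\cF$ be the subsheaf of sections whose value at each such point lies in $\ker\phi_i(z)$. The choice $t$ of a line in each fibre of $\cF'(Z)$ along $Z$ defines a bundle $\cF_t$ with
$$\cF'\subset\cF_t\subset\cF'(Z),\qquad\det\cF_t=\det\cF .$$
One such choice $t_0$ gives back $\cF$. The projectivization of $\cF'(Z)|_Z$ is thus a smooth conic over $Z$ with a section, so it is $\PP^1_Z$. The parameter space is the Weil restriction of $\PP^1_Z$ to $K$. It contains the Weil restriction of $\AF^1_Z$, which is an affine space, so it is $K$-rational.

We compute the Kodaira-Spencer map over $\overline K$. Let $s$ be a local parameter at $z\in Z_i$, and let $a,b$ be a local basis of $\cF$ with $a(z)\in\ker\phi_i(z)$. The nearby modifications at $z$ have basis $a,\ b+\tau a/s$, for a scalar $\tau$. The corresponding tangent vector therefore maps to a non-zero multiple of the class of the polar part $\phi_i/s$.

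Suppose that $\psi\in H^0(\End_0\cF\otimes\omega_\Gamma)$ annihilates all these classes under Serre duality. Then $\mathrm{tr}(\psi\phi_i)\in H^0(\omega_\Gamma^{m+1})$ vanishes on $Z_i$. Since $6(m+1)<12m$, it is zero. As the $\phi_i$ span the generic fibre, $\psi=0$.
\end{proof}

\begin{definition}
A pair $(C,L)$ over $K$ is \emph{admissible} if $K$ is purely transcendental over $k$, the moduli map $\mathrm{Spec}\,K\to\cR_7$ is dominant, and $L$ is not torsion.
\end{definition}

The Prym variety of an admissible pair is geometrically simple. Indeed, Jacobians of genus $6$ are specializations of Prym varieties of dimension $6$, see \cite{B}, and a very general Jacobian is simple.

\begin{lemma}\label{start}
Admissible pairs exist.
\end{lemma}

\begin{proof}
Let $C$ be the generic member of the hyperplane $\PP^6\subset|C|$ of curves through $o$, and let $L:=\OO_{\tC}(2p-2\iota(p))$. Since $o$ is a generic point of $R$ and $C\cdot R>0$, the moduli map is dominant. It remains to show that $L$ is not torsion. If it were, some multiple $n(p-\iota(p))$ with $n\geq1$ would be principal on the covers of all smooth curves of this hyperplane.

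We work over $\overline k$ and take a general pencil in $\PP^6$. The class $C$ is primitive and its intersection numbers on $\Sigma$ are divisible by $12$. By \cite{SD}, the system $|C|$ embeds the nodal surface $X/\iota$. Hence the induced pencil on $X$ has $24$ simple base points, among them $p$ and $\iota(p)$.

A non-integral invariant curve in $|H|$ has two components, of classes $h+u$ and $h-u$, which are exchanged by $\iota$. By Lemma \ref{deg12}, such curves form finitely many families of dimension at most $3$. So all members of the pencil are integral.

Blow up the base points, and let $E_p$ and $E_{\iota(p)}$ be the exceptional curves over $p$ and $\iota(p)$. The divisor $n(E_p-E_{\iota(p)})$ is trivial on the generic fibre of the pencil, so it is linearly equivalent to a multiple of the fibre. But its square is $-2n^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unir}]
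To an admissible pair we attach the closure $U\subset Y$ of the image of $\mathrm{Spec}\,K$. Choose an admissible pair $(C,L)$ for which $\dim U$ is maximal. Let $P$ be its Prym variety over $K$ and put $y:=[L]\in P(K)$. In characteristic zero, the fibre $U\cap P$ of $U$ over $[C]$ is smooth at $y$. Let $\mathfrak t\subset T_0P$ be its tangent space at $y$, translated to the origin. We claim that $\mathfrak t=T_0P$.

For $n\geq1$, the pair $(C,L^{n})$ is admissible. Its closure $U_n$ is the image of $U$ under multiplication by $n$, which is finite and \'etale. Thus $\dim U_n=\dim U$, and the tangent space of $U_n\cap P$ at $ny$ is again $\mathfrak t$.

Suppose that $ny\in Y^\circ$, and apply Proposition \ref{hecke} to $(C,L^n)$. The generic member of the resulting family is a pair over the purely transcendental extension $K(T)$. It specializes to $(C,L^n)$, so it is admissible and its closure contains $U_n$. By maximality, this closure equals $U_n$. Hence $T\to Y$ factors through $U_n$, and $\ker d\rho_{ny}$ is tangent to $U_n$. Intersecting with the tangent space of $P$, we obtain
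\begin{equation}\label{kernel}
\ker d(\rho|_P)_{z}\subset\mathfrak t\qquad\text{for every } z=ny\in Y^\circ .
\end{equation}

Since $P$ is geometrically simple and $y$ is not torsion, the points $ny$ are Zariski dense in $P$. By Proposition \ref{nonempty}, the open set $P\cap Y^\circ$ is non-empty. So (\ref{kernel}) holds for all $z$ in the dense open subset of $P_{\overline K}$ where $\rho|_P$ has maximal rank.

As $\dim P=6>4$, a fibre of $\rho$ in this open subset contains an irreducible curve. By (\ref{kernel}), every invariant $1$-form that annihilates $\mathfrak t$ restricts to zero on this curve. But $P$ is simple, so the Jacobian of the normalized curve surjects onto $P$, and no non-zero invariant $1$-form restricts to zero. This proves the claim.

Therefore $U$ contains the whole Prym variety $P$ of a generic point of $\cR_7$, and the map $\mathrm{Spec}\,K\to\cY_7$ is dominant. Since $K$ is purely transcendental over $\CC$, the variety $\cY_7$ is unirational.
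\end{proof}

\end{document}
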